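# Harmonic and soliton limits of modulated Hamiltonian PDEs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

At the edges of a dispersive shock, periodic waves degenerate into harmonic or solitary waves. For a class of Hamiltonian systems containing the generalized Korteweg–de Vries equations and the Euler–Korteweg systems, Benzoni-Gavage, Mietka and Rodrigues extended the modulation system to both limits and expanded its eigenfields there. They deduced that modulational instability is governed by an index of Benjamin–Feir type in the first limit, and by the Boussinesq moment in the second. We give a short, self-contained proof of these results. Once a rest state of the profile equation is used as a wave parameter, the required cancellations become exact identities, and the period is the only integral left to expand. The proof also shows that the extensions are $\mathcal C^\infty$.

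# 1 Introduction

A dispersive shock is expected to be a slowly modulated periodic wavetrain whose amplitude vanishes at one edge and whose wavenumber vanishes at the other [GP73, El05]. To construct one, it is necessary to know how the modulation system and its eigenfields behave in these two limits. For a large class of equations, integrable or not, this was determined by Benzoni-Gavage, Mietka and Rodrigues [BGMR21]. Our purpose is to simplify their proof.

## Korteweg-type systems and their modulations

The equations under study are

$$\partial_t\mathbf U=\partial_x(\mathbf B\,\delta\mathcal H[\mathbf U]),\qquad \mathbf U\in\mathbb R^N,\quad N\in\{1,2\},\tag{1}$$

where $\delta$ is the variational derivative, and the symmetric invertible matrix $\mathbf B$ and the density $\mathcal H(\mathbf U,\mathbf U_x)$ are specified in Assumption 1. Set $\mathcal Q(\mathbf U)=\frac12\mathbf U\cdot\mathbf B^{-1}\mathbf U$ and $\mathsf L\mathcal H=\mathbf U_x\cdot\nabla_{\mathbf U_x}\mathcal H-\mathcal H$. For periodic traveling waves of profile $\underline{\mathbf U}$, speed $c$ and period $\Xi=1/k$, Whitham's modulated equations [Whi99, BGNR14] are

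$$\partial_Tk+\partial_X(ck)=0,\qquad \partial_T\langle\underline{\mathbf U}\rangle=\partial_X\langle\mathbf B\,\delta\mathcal H\rangle,\qquad \partial_T\langle\mathcal Q\rangle=\partial_X\langle\underline{\mathbf U}\cdot\delta\mathcal H+\mathsf L\mathcal H\rangle,\tag{2}$$

with brackets denoting averages along the profile. Following [BGMR21], and [GS95] in a special case, we introduce

$$\mathbf M=\langle\underline{\mathbf U}\rangle,\qquad \alpha=\frac{\langle\mathcal Q\rangle-\mathcal Q(\mathbf M)}k,\qquad \mathbf Z=(k,\alpha,\mathbf M),\qquad \mathrm H=\langle\mathcal H\rangle .$$

Wherever $\mathbf Z$ parametrizes the waves, (2) becomes

$$\partial_T\mathbf Z+\mathbb W\,\partial_X\mathbf Z=0,\qquad \mathbb W=-\mathbb B\,\nabla^2_{\mathbf Z}\mathrm H,\qquad \mathbb B=\begin{pmatrix}0&1&0\\1&0&0\\0&0&\mathbf B\end{pmatrix}.\tag{3}$$

We call a wave *modulationally unstable* when the Whitham matrix $\mathbb W$ has a non-real eigenvalue. The link with side-band spectral instability is established in [BGNR14].

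## The two limits

The main result of [BGMR21] consists of Theorems 3, 4, 7 and 8 of that paper. The variables $\mathbf Z$ remain $\mathcal C^1$ coordinates, and $\mathrm H$ remains $\mathcal C^2$, up to the harmonic boundary $\alpha=0$ and the soliton boundary $k=0$. On each boundary $\mathbb W$ has a double eigenvalue, and all nearby eigenvalues and eigenvectors are expanded. This gives the two instability criteria. For generalized KdV equations with power nonlinearity, the long-wavelength criterion had been found by Bronski and Johnson [BJ10].

The proof in [BGMR21] starts from expansions, derived in [BGMR20], of the full Hessian of an action integral. In the soliton limit this Hessian blows up at several rates, and the Boussinesq moment appears only in one entry of its bounded part. That entry is extracted by means of adapted vectors, orthogonality relations and rescaled matrix inversions. The later works [AR22, Cou26], on Schrödinger equations and on two-pulse waves, also proceed by expanding the Hessian.

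## Structure of the proof

We use no result of [BGMR20] or [BGMR21]. There are three steps.

1. Before taking any limit, we label a periodic wave by its speed, by the nearby rest state of the profile equation, and by its energy level measured from that state. The Whitham matrix then has a simple exact description (Proposition 2).
2. We expand one scalar function, the period, with remainders that may be differentiated at will (Proposition 3). This gives the extension theorems.
3. In both limits, solving a regular linear system reduces the eigenvalue problem to a scalar equation $\sigma^2=\eta^2\Delta+\mathcal O(\eta^3)$, with $\eta$ small.

Several ingredients are known. Solitary waves are classically labeled by speed and endstate, and similar variables are used at $k=0$ in the theory of soliton–mean flow interaction, see for instance [CEGHS25]. The logarithmic structure of an action near a saddle is familiar in semiclassical analysis [CdVP99]. The matrix $\mathbb T$ below occurs in [BGMR21] with a different normalization. The simplification comes from using the rest state as an exact coordinate for $k>0$.

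The results are distributed as follows.

- Theorem 1 extends the parametrization ([BGMR21, Theorem 3], with $\mathcal C^\infty$ in place of $\mathcal C^1$).
- Theorem 2 extends $\mathrm H$ and identifies the limiting systems ([BGMR21, Theorems 4–6], with $\mathcal C^\infty$ in place of $\mathcal C^2$).
- Theorem 3 expands the eigenfields at small amplitude ([BGMR21, Theorem 7]).
- Theorem 4 expands them at small wavenumber ([BGMR21, Theorem 8]). The latter statement contains some misprints, including a missing factor $1/k$. We prove the corrected version.

Section 2 contains the exact identities, and Section 3 the analysis of wave parameters. Section 4 treats the limiting systems, and Section 5 the eigenfields. Appendix A evaluates the small-amplitude index. Appendix B translates Theorem 4 into the notation of [BGMR21] and lists the corrections.

**Notation.** Tuples are column vectors, and the dot product is bilinear. Smooth means $\mathcal C^\infty$, up to the boundary when there is one. All $\mathcal O$ bounds are locally uniform with respect to the limiting state.

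# 2 Formulations of the modulated equations

## 2.1 Framework

**Assumption 1.** *The functions $f$, $\kappa>0$ and $\tau>0$ are smooth, $b\neq0$, and*

- *either $N=1$, $\mathbf U=v$, $\mathbf B=b$ and $\mathcal H=\frac12\kappa(v)v_x^2+f(v)$, in which case we set $\tau\equiv1$;*
- *or $N=2$, $\mathbf U=(v,u)$, $\mathbf B=\begin{pmatrix}0&b\\b&0\end{pmatrix}$ and $\mathcal H=\frac12\kappa(v)v_x^2+f(v)+\frac12\tau(v)u^2$.*

Profiles of speed $c$ satisfy, for some constants $\boldsymbol\lambda\in\mathbb R^N$ and $\mu\in\mathbb R$,

$$\delta\mathcal H[\underline{\mathbf U}]+c\,\mathbf B^{-1}\underline{\mathbf U}+\boldsymbol\lambda=0,\qquad \mathsf L\mathcal H[\underline{\mathbf U}]-c\,\mathcal Q(\underline{\mathbf U})-\boldsymbol\lambda\cdot\underline{\mathbf U}=\mu .\tag{4}$$

Write $\mathcal H_0(\mathbf U)=\mathcal H(\mathbf U,0)$ and define the potential

$$\mathcal W(v;c,\boldsymbol\lambda)=-\min_u\big(\mathcal H_0(\mathbf U)+c\,\mathcal Q(\mathbf U)+\boldsymbol\lambda\cdot\mathbf U\big),$$

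with no minimization if $N=1$. If $N=2$, (4) says that $\underline u$ is the minimizer. In both cases $\frac12\kappa(\underline v)\underline v_x^2+\mathcal W(\underline v)=\mu$. A periodic profile thus oscillates between consecutive simple roots $v_2<v_3$ of $\mu-\mathcal W$. Its period and its action are

$$\Xi=2\int_{v_2}^{v_3}\sqrt{\frac{\kappa}{2(\mu-\mathcal W)}}\,\mathrm dv,\qquad \Theta=2\int_{v_2}^{v_3}\sqrt{2\kappa(\mu-\mathcal W)}\,\mathrm dv=\Xi\,\big(\mathrm H+c\langle\mathcal Q\rangle+\boldsymbol\lambda\cdot\mathbf M+\mu\big).\tag{5}$$

## 2.2 The Hamiltonian form

The next statement comes from [BGNR13, BGMR21]. We include its proof for completeness.

**Proposition 1.** *Along a smooth family of periodic waves,*

$$k\,\mathrm d\Theta=\mathrm d\mu+\langle\mathcal Q\rangle\,\mathrm dc+\mathbf M\cdot\mathrm d\boldsymbol\lambda,\tag{6}$$

$$\mathrm{dH}=(\Theta-c\alpha)\,\mathrm dk-ck\,\mathrm d\alpha-(c\,\mathbf B^{-1}\mathbf M+\boldsymbol\lambda)\cdot\mathrm d\mathbf M.\tag{7}$$

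*Where $\mathbf Z$ is a system of coordinates, (2) and (3) have the same smooth solutions.*

*Proof.* The integrand of $\Theta$ vanishes at the endpoints. Along the profile, $\partial_c\mathcal W=-\mathcal Q(\underline{\mathbf U})$ and $\nabla_{\boldsymbol\lambda}\mathcal W=-\underline{\mathbf U}$. Differentiation under the integral sign therefore gives (6). We obtain (7) by differentiating $\mathrm H=k\Theta-\mu-c\langle\mathcal Q\rangle-\boldsymbol\lambda\cdot\mathbf M$, with $\langle\mathcal Q\rangle=\mathcal Q(\mathbf M)+k\alpha$.

Set $D=\partial_T+\partial_X(c\,\cdot)$. By (4), system (2) reads $Dk=0$, $D\mathbf M=-\mathbf B\partial_X\boldsymbol\lambda$, $D\langle\mathcal Q\rangle=\partial_X\mu$. Given the first two equations, the rule $D(\phi\psi)=\phi D\psi+\psi D\phi-\phi\psi\,\partial_Xc$ turns the third into

$$kD\alpha=\partial_X\mu+\langle\mathcal Q\rangle\partial_Xc+\mathbf M\cdot\partial_X\boldsymbol\lambda=k\,\partial_X\Theta .$$

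The flux of $\mathbf Z$ is thus $(ck,\ c\alpha-\Theta,\ c\mathbf M+\mathbf B\boldsymbol\lambda)$, which equals $-\mathbb B\nabla_{\mathbf Z}\mathrm H$ by (7). $\square$

## 2.3 Modulated equations in terms of a rest state

Let $v_*$ be a nondegenerate critical point of $\mathcal W$, and let $\mathbf U_*$ be the corresponding constant solution of (4). Set

$$\mathbf A(z)=\nabla^2\mathcal H_0(\mathbf U_*)+z\,\mathbf B^{-1},\qquad \mathbf A=\mathbf A(c),\qquad P(z)=\det\mathbf A(z).$$

The roots $z_j$ of $P$ are the *dispersionless speeds*, that is, the eigenvalues of $-\mathbf B\nabla^2\mathcal H_0(\mathbf U_*)$. We denote associated eigenvectors by $\mathbf r_j$. The polynomial $P$ is affine if $N=1$, and quadratic with leading coefficient $-1/b^2$ if $N=2$. Moreover

$$\boldsymbol\lambda=-\nabla\mathcal H_0(\mathbf U_*)-c\,\mathbf B^{-1}\mathbf U_*,\qquad P(c)=-\tau(v_*)\,\mathcal W''(v_*),\tag{8}$$

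because for $N=2$ the number $-\mathcal W''(v_*)$ is the Schur complement of the entry $\tau$ in $\mathbf A$. In particular $\mathbf A$ is invertible. We may therefore replace $(\mu,c,\boldsymbol\lambda)$ with the local coordinates $(h,\mathbf q)$, where

$$h=\mu-\mu_*,\qquad \mu_*=\mathcal W(v_*),\qquad \mathbf q=(c,\mathbf U_*).$$

We measure the mass and the impulse of one period from the rest state, and define

$$\mathbf m=\int_0^\Xi(\underline{\mathbf U}-\mathbf U_*)\,\mathrm dx,\qquad p=\int_0^\Xi\mathcal Q(\underline{\mathbf U}-\mathbf U_*)\,\mathrm dx,\qquad \mathbb T=\begin{pmatrix}1&0&0\\-\mathcal Q(\mathbf m)&1&(\mathbf B^{-1}\mathbf m)^{\mathsf T}\\-\mathbf m&0&\mathbf I_N\end{pmatrix}.$$

The inverse of $\mathbb T$ is obtained by changing $\mathbf m$ into $-\mathbf m$.

**Proposition 2.** *We have*

$$\mathrm d\Theta=\Xi\,\mathrm dh+p\,\mathrm dc-\mathbf A\mathbf m\cdot\mathrm d\mathbf U_*,\tag{9}$$

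$$\alpha=p-k\,\mathcal Q(\mathbf m),\qquad \mathbf M=\mathbf U_*+k\,\mathbf m.\tag{10}$$

*Where $\mathbf Z$ is a system of coordinates,*

$$\mathbb T\,\mathrm d\mathbf Z=\begin{pmatrix}\mathrm dk\\ \mathrm dp+\mathbf B^{-1}\mathbf m\cdot\mathrm d\mathbf U_*\\ \mathrm d\mathbf U_*+k\,\mathrm d\mathbf m\end{pmatrix},\qquad \mathbb T\,(\mathbb W-c)\,\mathrm d\mathbf Z=\begin{pmatrix}k\,\mathrm dc\\-\mathrm dh/k\\-\mathbf B\mathbf A\,\mathrm d\mathbf U_*\end{pmatrix}.\tag{11}$$

*Proof.* To get (9), insert into (6) the relations

$$\mathrm d\mu=\mathrm dh-\mathcal Q(\mathbf U_*)\,\mathrm dc-\mathbf U_*\cdot\mathrm d\boldsymbol\lambda,\qquad \mathrm d\boldsymbol\lambda=-\mathbf A\,\mathrm d\mathbf U_*-\mathbf B^{-1}\mathbf U_*\,\mathrm dc .$$

The formula for $\mathbf M$ is immediate. Since $\mathcal Q$ is quadratic, $k\alpha=\langle\mathcal Q(\underline{\mathbf U}-\mathbf U_*)\rangle-\mathcal Q(\mathbf M-\mathbf U_*)$, which completes (10). Differentiating (10) gives the first identity in (11).

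Finally, $\mathbb W\,\mathrm d\mathbf Z$ is the differential of the flux found in the proof of Proposition 1. Hence

$$(\mathbb W-c)\,\mathrm d\mathbf Z=\begin{pmatrix}k\,\mathrm dc\\ \alpha\,\mathrm dc-\mathrm d\Theta\\ \mathbf M\,\mathrm dc+\mathbf B\,\mathrm d\boldsymbol\lambda\end{pmatrix}=\begin{pmatrix}k\,\mathrm dc\\-k\mathcal Q(\mathbf m)\,\mathrm dc-\mathrm dh/k+\mathbf A\mathbf m\cdot\mathrm d\mathbf U_*\\ k\mathbf m\,\mathrm dc-\mathbf B\mathbf A\,\mathrm d\mathbf U_*\end{pmatrix},$$

and multiplication by $\mathbb T$ gives the second identity. $\square$

# 3 Asymptotics of wave parameters

## 3.1 Expansion of the period

The two regimes are those of [BGMR21].

**Assumption 2.** *At a reference value of $(c,\boldsymbol\lambda)$, the potential has a critical point $v_*$ of one of the following kinds.*

<u>Harmonic limit</u> *$\mathcal W''(v_*)>0$. We consider the waves oscillating about $v_*$ as $h\to0^+$, and set $\delta=(v_3-v_2)/2$.*

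<u>Soliton limit</u> *$\mathcal W''(v_*)<0$, and $\mu_*-\mathcal W$ has a simple root $v^s>v_*$ and is positive on $(v_*,v^s)$. We consider the waves oscillating in this interval as $h\to0^-$. We set $\varrho=(v_2-v_1)/(v_3-v_2)$, where $v_1$ is the root of $\mu-\mathcal W$ just below $v_*$.*

The case $v^s<v_*$ reduces to this one by changing $\mathbf U$ into $-\mathbf U$. The conditions are open, and from now on $\mathbf q$ stays in a small neighborhood of its reference value. We put

$$\gamma(\mathbf q)=\sqrt{\kappa(v_*)/|\mathcal W''(v_*)|}.$$

In the soliton case, the *Boussinesq moment* is the action of the solitary wave of speed $c$ and endstate $\mathbf U_*$,

$$\mathcal M(c,\mathbf U_*)=2\int_{v_*}^{v^s}\sqrt{2\kappa(\mu_*-\mathcal W)}\,\mathrm dv .$$

**Proposition 3.** *Let Assumptions 1–2 hold.*

<u>Harmonic limit</u> *The functions $\Theta$ and $\delta^2$ are smooth in $(h,\mathbf q)$ up to $h=0$. With $\Xi_0=2\pi\gamma$,*

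$$\Theta=\Xi_0\,h+\mathcal O(h^2),\qquad \delta^2=2h/\mathcal W''(v_*)+\mathcal O(h^2).$$

<u>Soliton limit</u> *Write $h=-e^{-\ell}$. The function $\mathcal M$ is smooth and, for some smooth $\beta$,*

$$\Xi=\gamma(\mathbf q)\,\ell+\beta(\mathbf q)+\mathcal O(\ell e^{-\ell}),\qquad \Theta=\mathcal M(\mathbf q)+\mathcal O(\ell e^{-\ell}).\tag{12}$$

*Every derivative of the remainders with respect to $(\ell,\mathbf q)$ is also $\mathcal O(\ell e^{-\ell})$.*

*Proof.* By Taylor's formula, $y=\operatorname{sign}(v-v_*)\sqrt{2|\mathcal W(v)-\mu_*|}$ is a smooth coordinate near $v_*$, depending smoothly on $\mathbf q$. Let $v=\varphi(y)$ be its inverse. Set $G=\sqrt{\kappa\circ\varphi}\;\varphi'$ and $r=\sqrt{2|h|}$. Note that $G(0)=\gamma$.

In the harmonic case $2(\mu-\mathcal W)=r^2-y^2$, so the substitution $y=r\cos t$ gives

$$\Xi=2\int_0^\pi G(r\cos t)\,\mathrm dt,\qquad \delta^2=\tfrac14\big(\varphi(r)-\varphi(-r)\big)^2.\tag{13}$$

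Both functions are smooth and even in $r$. As in [Wht43], they are therefore smooth in $h$: the operator $\partial_h=r^{-1}\partial_r$ maps a smooth even function $\psi$ to the smooth even function $\int_0^1\psi''(sr)\,\mathrm ds$. We conclude by integrating $\partial_h\Theta=\Xi$ from $h=0$, where $\Theta$ vanishes.

In the soliton case $2(\mu-\mathcal W)=y^2-r^2$. Take a cutoff $\chi(v)$, equal to $1$ near $v_*$ and supported in the domain of $y$, and let $F=G\,(\chi\circ\varphi)$. The substitution $y=r\cosh t$ gives

$$\Xi=2I[F]+R,\qquad I[F]:=\int_0^\infty F(r\cosh t)\,\mathrm dt,$$

where $R$ is the contribution of $1-\chi$. The only singularity of the integrand of $R$ is at the simple root $v_3$, and the substitution $v=v_3-s^2$ removes it. So $R$ is smooth in $(h,\mathbf q)$ across $h=0$. Hence $\partial_\ell R$ is $\mathcal O(e^{-\ell})$ with all its derivatives.

For any smooth $F(y,\mathbf q)$ with bounded support in $y$, we have $I[F]=\mathcal O(\ell)$, since the integrand vanishes for $t\geq\ln(C/r)$. All derivatives of $I[F]$ obey the same bound, because

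$$\partial_\ell I[F]=-\tfrac12I[yF'],\qquad \partial_{\mathbf q}I[F]=I[\partial_{\mathbf q}F].$$

Now substitute $s=r\sinh t$ in $I[yF']$, and differentiate once more using $r^2=2e^{-\ell}$. This yields

$$2\,\partial_\ell I[F]=-\int_0^\infty F'\big(\sqrt{r^2+s^2}\big)\,\mathrm ds,\qquad 2\,\partial_\ell^2I[F]=e^{-\ell}I[F''].$$

Consequently $\partial_\ell\Xi\to F(0)=\gamma$ as $\ell\to\infty$, and $\partial_\ell^2\Xi$ is $\mathcal O(\ell e^{-\ell})$ with all its derivatives. The latter property is preserved by integration over $(\ell,\infty)$, so two integrations give the expansion of $\Xi$.

Lastly, $\partial_\ell\Theta=e^{-\ell}\Xi$, and $\Theta\to\mathcal M$ by dominated convergence. One more integration gives the expansion of $\Theta$. The functions $\beta$ and $\mathcal M$ are smooth, being differences of smooth functions. $\square$

## 3.2 Coordinates up to the boundary

In the harmonic case set $w_0=P'(c)/\tau(v_*)$. It equals $1/b$ if $N=1$ and $-2(c+b\tau'(v_*)u_*)/(b^2\tau(v_*))$ if $N=2$, so it is the quantity denoted by $w_0$ in [BGMR21]. By (8), at fixed $\mathbf U_*$,

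$$\partial_c\Xi_0=\frac{\Xi_0\,w_0}{2\,\mathcal W''(v_*)}.$$

**Theorem 1.** *Let Assumptions 1–2 hold.*

<u>Harmonic limit</u> *Let $\epsilon$ be either $h$ or $\delta^2$. The map $(\epsilon,c,\boldsymbol\lambda)\mapsto\mathbf Z$ is smooth up to $\epsilon=0$, where it equals $(1/\Xi_0,0,\mathbf U_*)$. If $w_0\neq0$, it is a smooth diffeomorphism between neighborhoods of the limiting points in the half-spaces $\{\epsilon\geq0\}$ and $\{\operatorname{sign}(w_0)\,\alpha\geq0\}$.*

<u>Soliton limit</u> *Let $\epsilon$ be either $-1/\ln|h|$ or $-1/\ln\varrho$. The map $(\epsilon,c,\boldsymbol\lambda)\mapsto\mathbf Z$ is smooth up to $\epsilon=0$, where it equals $(0,\partial_c\mathcal M,\mathbf U_*)$. If $\partial_c^2\mathcal M\neq0$, it is a smooth diffeomorphism between neighborhoods of the limiting points in the half-spaces $\{\epsilon\geq0\}$ and $\{k\geq0\}$.*

*Proof.* We may use $\mathbf q$ instead of $(c,\boldsymbol\lambda)$. We first take $\epsilon=h$ in the harmonic case and $\epsilon=1/\ell$ in the soliton case. By (9), $p=\partial_c\Theta$ and $\mathbf m=-\mathbf A^{-1}\nabla_{\mathbf U_*}\Theta$ at fixed $\epsilon$. So by (10), $\mathbf Z$ is smooth in $(\epsilon,\mathbf q)$ as soon as $\Theta$ and $k$ are.

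In the harmonic case this is contained in Proposition 3, and

$$\alpha=\epsilon\,\partial_c\Xi_0+\mathcal O(\epsilon^2),\qquad \mathbf M=\mathbf U_*+\mathcal O(\epsilon),\qquad k=1/\Xi_0+\mathcal O(\epsilon).$$

In the soliton case $\partial_\epsilon=-\ell^2\partial_\ell$, so the remainders in (12) tend to zero with all their derivatives in $(\epsilon,\mathbf q)$. Thus $\Theta$, $\epsilon\,\Xi$ and $k=\epsilon/(\epsilon\,\Xi)$ are smooth, and

$$k=\epsilon/\gamma+\mathcal O(\epsilon^2),\qquad \mathbf M=\mathbf U_*+\mathcal O(\epsilon),\qquad \alpha=\partial_c\mathcal M+\mathcal O(\epsilon).$$

In both displays, the Jacobian matrix with respect to $(\epsilon,\mathbf U_*,c)$ is triangular at $\epsilon=0$. Its diagonal is $(\partial_c\Xi_0,\mathbf I_N,-k^2\partial_c\Xi_0)$ in the first and $(1/\gamma,\mathbf I_N,\partial_c^2\mathcal M)$ in the second. Since boundary is mapped to boundary, the inverse function theorem gives the claim.

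It remains to change $\epsilon$. For $\delta^2$ this is allowed by Proposition 3. In the soliton case, $v_1=\varphi(-r)$, $v_2=\varphi(r)$, and $v_3$ is smooth in $(h,\mathbf q)$. Hence

$$\varrho=\sqrt{|h|}\;\psi\big(\sqrt{|h|},\mathbf q\big)\tag{14}$$

with $\psi$ smooth and positive. Since $\sqrt{|h|}=e^{-1/(2\epsilon)}$, the function $-1/\ln\varrho=2\epsilon/(1-2\epsilon\ln\psi)$ is smooth in $(\epsilon,\mathbf q)$, with $\epsilon$-derivative $2$ at $\epsilon=0$. $\square$

# 4 The limiting modulation systems

From now on we impose the nondegeneracy conditions of Theorem 1, as does [BGMR21].

**Assumption 3.** *In the harmonic limit $w_0\neq0$. In the soliton limit $\partial_c^2\mathcal M\neq0$.*

On the harmonic boundary we have $\mathbf U_*=\mathbf M$, and the speed is the linear phase velocity $c_0(k,\mathbf M)$. It is determined locally by

$$\Xi_0(c_0,\mathbf M)=1/k,\qquad\text{that is,}\qquad P(c_0)=-(2\pi k)^2\kappa(v_*)\tau(v_*).\tag{15}$$

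Let $v_g=\partial_k(kc_0)$ be the group velocity, and write $\nabla c_0$ for $\nabla_{\mathbf M}c_0$. Applying $k\partial_k$ to (15) gives $P'(c_0)(v_g-c_0)=2P(c_0)$. Since $P$ is concave, $P(v_g)\leq3P(c_0)<0$. So $v_g$ is not a dispersionless speed, and on the boundary we may define

$$a=k^5(\partial_kc_0)^2\,\partial_\mu^2\Theta+k^2\,\nabla c_0\cdot\mathbf A(c_0)^{-1}\nabla c_0,\qquad \Gamma=a-k^2\,\nabla c_0\cdot\mathbf A(v_g)^{-1}\nabla c_0.\tag{16}$$

**Theorem 2.** *Under Assumptions 1–3, $\mathrm H$ is a smooth function of $\mathbf Z$ up to the boundary.*

<u>Harmonic limit</u> *We have*

$$\mathrm H=\mathcal H_0(\mathbf M)-\alpha\,k\,c_0(k,\mathbf M)+\tfrac12\alpha^2a(k,\mathbf M)+\mathcal O(\alpha^3),\tag{17}$$

*so that, at $\alpha=0$,*

$$\mathbb W=\begin{pmatrix}v_g&-a&k\nabla c_0^{\mathsf T}\\0&v_g&0\\0&k\mathbf B\nabla c_0&-\mathbf B\nabla^2\mathcal H_0\end{pmatrix}.\tag{18}$$

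*The eigenvalues of this matrix are the $z_j$ and the double eigenvalue $v_g$, which is semisimple if and only if $\Gamma=0$.*

<u>Soliton limit</u> *At $k=0$ we have $\mathbf m=-\mathbf A^{-1}\nabla_{\mathbf U_*}\mathcal M$ and*

$$\mathbb T\,\mathbb W\,\mathbb T^{-1}=\operatorname{diag}\big(c,\ c,\ -\mathbf B\nabla^2\mathcal H_0(\mathbf U_*)\big).\tag{19}$$

*The $z_j$ are real, distinct and different from $c$. In particular the limiting system is hyperbolic.*

*Proof.* By (5), $\mathrm H=k\Theta-\mu-c(\mathcal Q(\mathbf M)+k\alpha)-\boldsymbol\lambda\cdot\mathbf M$. Every term is smooth in $(\epsilon,\mathbf q)$, hence in $\mathbf Z$ by Theorem 1.

On the harmonic boundary this formula gives $\mathrm H=\mathcal H_0(\mathbf M)$. By (7), $\partial_\alpha\mathrm H=-kc$. To prove (17) we thus need $-k\dot c=a$, where the dot denotes $\partial_\alpha$ at fixed $(k,\mathbf M)$, evaluated at $\alpha=0$. There $p$ and $\mathbf m$ vanish, so (9), (10) and $\dot\Xi=0$ give

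$$1=\partial_c\Xi_0\,\dot h,\qquad \dot{\mathbf U}_*=k\,\dot h\,\mathbf A^{-1}\nabla_{\mathbf U_*}\Xi_0,\qquad \partial_\mu^2\Theta\;\dot h+\partial_c\Xi_0\,\dot c+\nabla_{\mathbf U_*}\Xi_0\cdot\dot{\mathbf U}_*=0 .$$

By (15), $\partial_c\Xi_0\,\partial_kc_0=-k^{-2}$ and $\nabla_{\mathbf U_*}\Xi_0=-\partial_c\Xi_0\,\nabla c_0$. Therefore

$$\dot h=-k^2\partial_kc_0,\qquad \dot{\mathbf U}_*=-k\mathbf A^{-1}\nabla c_0,\qquad \dot c=-\partial_\mu^2\Theta\;\dot h^2+\nabla c_0\cdot\dot{\mathbf U}_*=-a/k .$$

This proves (17), and (18) follows. The matrix $\mathbb W-v_g$ annihilates $(1,0,0)$ and maps $(0,1,k\mathbf A(v_g)^{-1}\nabla c_0)$ to $(-\Gamma,0,0)$. This gives the criterion for semisimplicity.

In the soliton case, read (11) in the coordinates $(\epsilon,\mathbf q)$, with $h=-e^{-1/\epsilon}$, and let $\epsilon\to0$. Then $\mathrm dh/k\to0$, so $\mathbb T(\mathbb W-c)\,\mathrm d\mathbf Z=(0,0,-\mathbf B\mathbf A\,\mathrm d\mathbf U_*)$. The last component of $\mathbb T\,\mathrm d\mathbf Z$ becomes $\mathrm d\mathbf U_*$. This is (19). Finally $P(c)>0$ by (8), and for $N=2$ the concave parabola $P$ then has one root on each side of $c$. $\square$

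# 5 Eigenfields near the limits

Since $\mathbb W$ is smooth up to the boundary, so are its simple eigenvalues and suitably normalized associated eigenvectors. Only the double eigenvalue requires work, and one lemma serves for both regimes.

**Lemma 1.** *Let $\Delta$ range over a compact subset of $\mathbb R\setminus\{0\}$, and let $\eta\to0^+$. Suppose that $\Phi$ is holomorphic on the disc $|\sigma|<2\eta\sqrt{|\Delta|}$, is real for real $\sigma$, and satisfies uniformly*

$$\Phi(\sigma)=\sigma^2-\eta^2\Delta+\mathcal O(\eta^3).$$

*Then $\Phi$ has two zeros $\pm\eta\sqrt\Delta+\mathcal O(\eta^2)$. They are real if $\Delta>0$ and non-real if $\Delta<0$.*

*Proof.* On the circles of radius $K\eta^2$ centered at $\pm\eta\sqrt\Delta$, we have $|\sigma^2-\eta^2\Delta|\geq K\sqrt{|\Delta|}\,\eta^3$ for small $\eta$. For a fixed large $K$, Rouché's theorem gives exactly one zero inside each circle. If $\Delta>0$, each circle is invariant under conjugation, so its zero is real. If $\Delta<0$, the circles avoid the real axis. $\square$

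## 5.1 Small amplitudes

In the next statement $\mathbb W$ is evaluated at $(k,\alpha,\mathbf M)$, and all coefficients at $(k,0,\mathbf M)$. The modulational-instability index is

$$\Delta_{MI}=-\Gamma\,\partial_kv_g=\Gamma\,\partial^3_{kk\alpha}\mathrm H .$$

By (16) and (17), it coincides with the index of [BGMR21, Theorem 7].

**Theorem 3.** *Under Assumptions 1–3, the following holds in the harmonic limit.*

1. *If $\Delta_{MI}\neq0$, then $\mathbb W$ has two eigenvalues $v_g\pm\sqrt{\alpha\Delta_{MI}}+\mathcal O(\alpha)$, with eigenvectors*
$$\Big(1,\ \ \mp\sqrt{\alpha\Delta_{MI}}\,/\,\Gamma+\mathcal O(\alpha),\ \ \mathcal O(\sqrt{|\alpha|})\Big).$$
*They are real if $w_0\Delta_{MI}>0$ and non-real if $w_0\Delta_{MI}<0$.*

2. *If the $z_j$ are distinct, then $\mathbb W$ has $N$ eigenvalues $z_j+\mathcal O(\alpha)$, with eigenvectors*
$$\Big(\frac{k\,\nabla c_0\cdot\mathbf r_j}{z_j-v_g},\ \ 0,\ \ \mathbf r_j\Big)+\mathcal O(\alpha).$$

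*When both conditions hold, (3) is strictly hyperbolic for small $\alpha\neq0$ if the $z_j$ are real and $w_0\Delta_{MI}>0$. Otherwise small waves are modulationally unstable.*

*Proof.* The second item is the smooth perturbation of the simple eigenpairs of (18).

For the first, let $\eta=\sqrt{|\alpha|}$ and $\sigma=\mathcal O(\eta)$. The eigenvectors for $v_g+\sigma$ are the null vectors of $\nabla^2_{\mathbf Z}\mathrm H+(v_g+\sigma)\mathbb B^{-1}$. By (17), in blocks of sizes $1$ and $N+1$, this matrix is

$$\begin{pmatrix}-\alpha\,\partial_kv_g+\mathcal O(\eta^4)&\sigma\mathbf e^{\mathsf T}+\mathcal O(\eta^2)\\ \sigma\mathbf e+\mathcal O(\eta^2)&\mathbb K+\mathcal O(\eta)\end{pmatrix},\qquad \mathbf e=\begin{pmatrix}1\\0\end{pmatrix},\quad \mathbb K=\begin{pmatrix}a&-k\nabla c_0^{\mathsf T}\\-k\nabla c_0&\mathbf A(v_g)\end{pmatrix}.$$

The Schur complement of $\mathbf A(v_g)$ in $\mathbb K$ is $\Gamma\neq0$. So $\mathbb K$ is invertible and $\mathbf e\cdot\mathbb K^{-1}\mathbf e=1/\Gamma$.

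Look for a null vector $(1,\boldsymbol\zeta)$. The last $N+1$ equations determine $\boldsymbol\zeta=-\sigma\mathbb K^{-1}\mathbf e+\mathcal O(\eta^2)$, holomorphic in $\sigma$ and real for real $\sigma$. The first equation, multiplied by $-\Gamma$, becomes

$$\sigma^2-\alpha\Delta_{MI}+\mathcal O(\eta^3)=0 .$$

Lemma 1 applies with $\Delta=\operatorname{sign}(w_0)\Delta_{MI}$. $\square$

## 5.2 Small wavenumbers

Here $c$ and $\mathbf U_*$ are the speed and the rest state of the periodic wave at which $\mathbb W$ is evaluated. Set

$$\eta=\frac{\sqrt{|h|}}k,\qquad \Delta_s=\frac1{\gamma\,\partial_c^2\mathcal M(c,\mathbf U_*)} .$$

By (12) and (14), $\eta$ is of order $\varrho|\ln\varrho|$, and it is exponentially small in $1/k$.

**Theorem 4.** *Under Assumptions 1–3, the spectrum of $\mathbb W$ near the soliton limit consists of*

1. *two eigenvalues $c\pm\eta\sqrt{\Delta_s}+\mathcal O(\eta^2)$, with eigenvectors*
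$$\mathbb T^{-1}\Big(1,\ \ \frac\eta k\big(\pm\sqrt{\Delta_s}\;\partial_c^2\mathcal M+\mathcal O(\eta)\big),\ \ \mathcal O(\eta)\Big);$$

2. *$N$ real simple eigenvalues $z_j+\mathcal O(k)$, with eigenvectors*
$$\Big(0,\ \ \frac{\nabla_{\mathbf U_*}\mathcal M\cdot\mathbf r_j}{c-z_j},\ \ \mathbf r_j\Big)+\mathcal O(k).$$

*For small $k>0$, system (3) is strictly hyperbolic if $\partial_c^2\mathcal M>0$, and the waves are modulationally unstable if $\partial_c^2\mathcal M<0$.*

*Proof.* The second item is the smooth perturbation of the real simple eigenpairs $\big(z_j,\mathbb T^{-1}(0,0,\mathbf r_j)\big)$ given by (19). We have used $\mathbf B\mathbf A\mathbf r_j=(c-z_j)\mathbf r_j$ to write the eigenvectors.

For the first item, work in the coordinates $(h,c,\mathbf U_*)$, and let dots denote derivatives along a complex tangent vector with $\dot c=1$. By (11) and $\dot k=-k^2\dot\Xi$, the vector $\dot{\mathbf Z}$ is an eigenvector for $c+\sigma$ exactly when

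$$1+\sigma k\,\dot\Xi=0,\qquad \dot h=-\sigma k\,(\dot p+\mathbf B^{-1}\mathbf m\cdot\dot{\mathbf U}_*),\qquad \mathbf B\mathbf A\,\dot{\mathbf U}_*=-\sigma\,(\dot{\mathbf U}_*+k\,\dot{\mathbf m}).\tag{20}$$

Recall that $p=\partial_c\Theta$ and $\mathbf m=-\mathbf A^{-1}\nabla_{\mathbf U_*}\Theta=\mathcal O(1)$. We differentiate (12), using that $\partial_h=e^\ell\partial_\ell$, that $e^{-\ell}=k^2\eta^2$, and that $\ell=\mathcal O(1/k)$. This gives

$$\begin{aligned}
k\,\dot\Xi&=\Big(\frac{\gamma}{k\eta^2}+\mathcal O(1)\Big)\dot h+\mathcal O(1)+\mathcal O(1)\,\dot{\mathbf U}_*,\\
\dot p&=\mathcal O(1/k)\,\dot h+\partial_c^2\mathcal M+\mathcal O(k\eta^2)+\mathcal O(1)\,\dot{\mathbf U}_*,\\
\dot{\mathbf m}&=\mathcal O(1/k)\,\dot h+\mathcal O(1)+\mathcal O(1)\,\dot{\mathbf U}_*,
\end{aligned}\tag{21}$$

with real coefficients independent of $\sigma$.

For $\sigma=\mathcal O(\eta)$, the last two equations of (20) therefore form the regular linear system

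$$\left[\begin{pmatrix}1&0\\0&\mathbf B\mathbf A\end{pmatrix}+\mathcal O(\eta)\right]\begin{pmatrix}\dot h\\ \dot{\mathbf U}_*\end{pmatrix}=k\begin{pmatrix}-\sigma\,\partial_c^2\mathcal M+\mathcal O(\eta^2)\\ \mathcal O(\eta)\end{pmatrix}.$$

Its solution is holomorphic in $\sigma$, is real for real $\sigma$, and satisfies

$$\dot h=-\sigma k\,\partial_c^2\mathcal M+\mathcal O(k\eta^2),\qquad \dot{\mathbf U}_*=\mathcal O(k\eta).$$

By (21), $k\dot\Xi=-\sigma/(\eta^2\Delta_s)+\mathcal O(1)$. The first equation of (20), multiplied by $-\eta^2\Delta_s$, becomes

$$\sigma^2-\eta^2\Delta_s+\mathcal O(\eta^3)=0 .$$

Lemma 1 provides the two eigenvalues, and shows that they are real exactly when $\partial_c^2\mathcal M>0$.

For these values of $\sigma$ we have $\dot k=k/\sigma$. Hence (11) and (21) give

$$\mathbb T\dot{\mathbf Z}=\big(k/\sigma,\ \ \partial_c^2\mathcal M+\mathcal O(\eta),\ \ \mathcal O(k)\big).$$

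Multiplying by $\sigma/k$ yields the stated eigenvectors. $\square$

# Appendix

## A Evaluation of the small-amplitude index

The velocity $c_0$ solves equation (15), of degree at most two. The only other quantity needed in (16) is $\partial_\mu^2\Theta$ at $h=0$, which equals $\pi G''(0)$ by (13). By Lagrange's inversion formula, $G''(0)$ is the second derivative at $v_*$ of $\sqrt{\kappa(v)}\,\big((v-v_*)/y(v)\big)^3$. With $\mathcal W_n=\partial_v^n\mathcal W(v_*)$ and $s=v-v_*$, we have

$$y^2=\mathcal W_2s^2\Big(1+\frac{\mathcal W_3}{3\mathcal W_2}s+\frac{\mathcal W_4}{12\mathcal W_2}s^2+\mathcal O(s^3)\Big).$$

Hence

$$k\,\mathcal W_2\,\partial_\mu^2\Theta=\frac{\kappa''}{4\kappa}-\frac18\Big(\frac{\kappa'}\kappa\Big)^2-\frac{\kappa'\,\mathcal W_3}{4\kappa\,\mathcal W_2}-\frac{\mathcal W_4}{8\mathcal W_2}+\frac5{24}\Big(\frac{\mathcal W_3}{\mathcal W_2}\Big)^2,$$

in agreement with [BGMR21, Appendix A]. This makes $\Delta_{MI}$ explicit for both values of $N$.

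We carry out the substitution for $N=1$ only. Then $\mathcal W_2=(2\pi k)^2\kappa$, $\mathcal W_3=-f'''$, $\mathcal W_4=-f''''$ and $c_0=-b(f''+\mathcal W_2)$. Moreover $\mathbf A(c_0)=-\mathcal W_2$, $\mathbf A(v_g)=-3\mathcal W_2$ and $\partial_kv_g=-6b\mathcal W_2/k$. It follows that

$$\Delta_{MI}=b^3k\left[(f''')^2+3\mathcal W_2f''''-2\frac{\kappa'}\kappa\,\mathcal W_2f'''+\Big(6\frac{\kappa''}\kappa-7\Big(\frac{\kappa'}\kappa\Big)^2\Big)\mathcal W_2^2\right].$$

Formula (58) of [BGMR21] has $5$ in place of $7$, and the opposite sign in front of $f''''$. The sign was already corrected in [ARS23], whose index we recover when $\kappa\equiv1$.

## B Theorem 4 in the notation of [BGMR21]

The constants $\Xi_s$ and $\mathfrak h_s$ in the expansions (40)–(41) of [BGMR21] are characterized by

$$\Xi\sim-\frac{\Xi_s}\pi\ln\varrho,\qquad \partial_\mu\Xi\sim\frac{\Xi_s\,\mathfrak h_s}{\pi\varrho^2}.$$

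By (12) and (14), $\Xi_s=2\pi\gamma$ and $\varrho^2=2\mathfrak h_s|h|\,(1+\mathcal O(\varrho))$. The matrix $\mathbb P_s^{\mathsf T}\mathbb A$ of that paper equals $\operatorname{diag}(-1/k,-k,\mathbf A_s\mathbf B^{-1})\,\mathbb T$, where $\mathbf A_s$ is an invertible matrix depending only on $\mathbf q$. With $\nu=\sqrt{\pi/(\mathfrak h_s\Xi_s\partial_c^2\mathcal M)}$, the eigenpairs in the first item of Theorem 4 thus read

$$c\pm\frac{\nu\varrho}k\big(1+\mathcal O(\varrho\ln\varrho)\big),\qquad (\mathbb P_s^{\mathsf T}\mathbb A)^{-1}\Big(1,\ \ \pm\nu\varrho\,\partial_c^2\mathcal M+\mathcal O(\varrho^2\ln\varrho),\ \ \mathcal O(\varrho)\Big).$$

This is [BGMR21, Theorem 8], with at least the same relative accuracy, after the following corrections to the arXiv version dated November 7, 2020. None of them affects the instability criterion.

- The speed $c_s$ there must be read as the speed of the periodic wave itself.
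- The deviation of the eigenvalues from $c_s$ must be divided by $k$. This agrees with the rate $\varrho\ln\varrho$ mentioned in Remark 17 there.
- In the first pair of eigenvectors, both $\mathbb P_s^{\mathsf T}\mathbb A$ and the ratio $\Xi_s/\pi$ must be inverted.
- In the remaining eigenvectors, the first two entries must be exchanged, in agreement with Theorem 6 there.

The factor $1/k$ can be checked on the KdV equation $v_t+vv_x+v_{xxx}=0$. There $\gamma=(c-v_*)^{-1/2}$ and $\partial_c\mathcal M=12(c-v_*)^{3/2}$, so $\Delta_s=1/18$. On the other hand, Whitham's exact speeds [Whi99] are $c-\Xi/(3\,\partial_{R_i}\Xi)$, where the Riemann invariants $R_1<R_2<R_3$ are the half-sums of pairs among $v_1,v_2,v_3$. Near the soliton limit,

$$R_3-R_2\sim\gamma\sqrt{2|h|},\qquad \partial_{R_2}\Xi\sim-\partial_{R_3}\Xi\sim\frac{2\gamma}{R_3-R_2}.$$

To leading order the two merging speeds therefore differ from $c$ by $\pm k^{-1}\sqrt{|h|/18}$, as Theorem 4 asserts.

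# References

[AR22] C. Audiard and L. M. Rodrigues. About plane periodic waves of the nonlinear Schrödinger equations. *Bull. Soc. Math. France* 150, 2022. arXiv:2105.08341.

[ARS23] C. Audiard, L. M. Rodrigues and C. Sun. Linear asymptotic stability of small-amplitude periodic waves of the generalized Korteweg–de Vries equations. arXiv:2306.00376, 2023.

[BGMR20] S. Benzoni-Gavage, C. Mietka and L. M. Rodrigues. Stability of periodic waves in Hamiltonian PDEs of either long wavelength or small amplitude. *Indiana Univ. Math. J.* 69, 2020. arXiv:1710.03936.

[BGMR21] S. Benzoni-Gavage, C. Mietka and L. M. Rodrigues. Modulated equations of Hamiltonian PDEs and dispersive shocks. *Nonlinearity* 34, 2021. arXiv:1911.10067. Numbering refers to the arXiv version dated November 7, 2020.

[BGNR13] S. Benzoni-Gavage, P. Noble and L. M. Rodrigues. Stability of periodic waves in Hamiltonian PDEs. *Journées Équations aux dérivées partielles*, 2013.

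[BGNR14] S. Benzoni-Gavage, P. Noble and L. M. Rodrigues. Slow modulations of periodic waves in Hamiltonian PDEs, with application to capillary fluids. *J. Nonlinear Sci.* 24, 2014. arXiv:1303.6467.

[BJ10] J. C. Bronski and M. A. Johnson. The modulational instability for a generalized Korteweg–de Vries equation. *Arch. Ration. Mech. Anal.* 197, 2010. arXiv:0809.4402.

[CdVP99] Y. Colin de Verdière and B. Parisse. Singular Bohr–Sommerfeld rules. *Comm. Math. Phys.* 205, 1999.

[CEGHS25] T. Congy, G. El, S. Gavrilyuk, M. Hoefer and K.-M. Shyue. Solitary wave–mean flow interaction in strongly nonlinear dispersive shallow water waves. arXiv:2505.03252, 2025.

[Cou26] T. Courant. Instability of two-pulse periodic waves with long wavelength in some Hamiltonian PDEs. arXiv:2602.17317, 2026.

[El05] G. A. El. Resolution of a shock in hyperbolic systems modified by weak dispersion. *Chaos* 15, 2005.

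[GP73] A. V. Gurevich and L. P. Pitaevskii. Nonstationary structure of a collisionless shock wave. *Zh. Eksp. Teor. Fiz.* 65, 1973.

[GS95] S. L. Gavrilyuk and D. Serre. A model of a plug-chain system near the thermodynamic critical point: connection with the Korteweg theory of capillarity and modulation equations. In *Waves in Liquid/Gas and Liquid/Vapour Two-Phase Systems*, Kluwer, 1995.

[Whi99] G. B. Whitham. *Linear and Nonlinear Waves*. Wiley, 1999 (first published 1974).

[Wht43] H. Whitney. Differentiable even functions. *Duke Math. J.* 10, 1943.
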